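\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fS}{\mathfrak S}
\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}

\title[Fusions of powers of Johnson schemes]{A uniform classification of primitive fusions of powers of Johnson schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
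Eberhard and Muzychuk classified the primitive fusions of the tensor power $\cJ(m,k)^d$ of a Johnson scheme when $m$ exceeds a threshold depending on $k$ and $d$.
We classify them for all $k$ and $d$ as soon as $m$ exceeds an absolute constant. One further family appears, at $m=2k+1$.
We also prove the original classification under the explicit hypothesis $m\ge 2k+3\sqrt k$.
For powers of the trivial scheme this reads $m\ge5$, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

The fusions of an association scheme are the schemes that can be obtained from it by merging relations.
For background we refer to \cite{BI,BCN}.
As in \cite{E,EM}, schemes are symmetric, $\X\le\Y$ means that $\Y$ is a fusion of $\X$, and $\X^d$ is a tensor power.
We write $\cT_m$, $\cH(d,m)$ and $\cJ(m,k)$ for the trivial, Hamming and Johnson schemes, and $\cC(m,k,d)$ for the Cameron scheme, which is obtained from $\cJ(m,k)^d$ by forgetting the order of the $d$ distances.
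Since $\cJ(m,k)\cong\cJ(m,m-k)$, nothing is lost by taking $k\le m/2$.

One more scheme is needed.
Merging distance $b$ with distance $k+1-b$ in $\cJ(2k+1,k)$, for $1\le b\le k$, gives the scheme $\cF_k$ of the folded Johnson graph, whose vertices are the bisections of a $(2k+2)$-set \cite[Section~9.1]{BCN}.
Let $\cD(k,d)$ be its symmetrized $d$th tensor power.

Eberhard and Muzychuk \cite{EM} showed that a primitive fusion of $\cJ(m,k)^d$ satisfies (1) or (2) below if $m\ge m_0(k,d)$.
Their threshold is chosen so that equalities between structure constants become identities of polynomials in $m$.
We remove the dependence on both $k$ and $d$.

\begin{theorem}\label{main}
There is an absolute constant $m_0$ with the following property.
Let $m\ge m_0$, $1\le k\le m/2$, $d\ge1$ and $M=\binom mk$, and let $\X$ be a primitive fusion of $\cJ(m,k)^d$.
After a reordering of the coordinates, one of the following holds:
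\begin{enumerate}
\item $\cJ(m,k)^d\le\X\le\cC(m,k,d)$;
\item $\cT_{M^e}^{d/e}\le\X\le\cH(d/e,M^e)$ for some $e\mid d$;
\item $m=2k+1$ and $\cF_k^d\le\X\le\cD(k,d)$.
\end{enumerate}
\end{theorem}

Outside a short window above $2k$, no unspecified constant is needed.

\begin{theorem}\label{explicit}
Let $k,d\ge1$ and $m\ge 2k+3\sqrt k$. Then every primitive fusion of $\cJ(m,k)^d$ satisfies \textup{(1)} or \textup{(2)}, after a reordering of the coordinates.
\end{theorem}

Muzychuk \cite{M1} proved that $\cH(d,m)$ has no nontrivial fusions when $m\ge5$.
The corresponding question for $\cT_m^d$ arose in \cite{E} and was answered in \cite{EM} for $m$ large in terms of $d$.
Taking $k=1$ in Theorem~\ref{explicit} answers it throughout Muzychuk's range.

\begin{cor}\label{cor-hamming}
If $m\ge5$, then every primitive fusion of $\cT_m^d$ lies, after a reordering of the coordinates, between $\cT_{m^e}^{d/e}$ and $\cH(d/e,m^e)$ for some $e\mid d$.
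\end{cor}

The theorems also improve the earlier results for $d=1$.
Muzychuk \cite{M2} excluded nontrivial fusions of $\cJ(m,k)$ for $m\ge3k+4$, and Uchida \cite{U} lowered this to $m\ge 3k-1$, apart from small $k$.
We know of no better bound in the literature.

\begin{cor}
The scheme $\cJ(m,k)$ has no nontrivial fusion if $m\ge2k+3\sqrt k$.
Apart from finitely many pairs $(m,k)$, it has none if $m\ge2k+2$, and it has exactly one, namely $\cF_k$, if $m=2k+1$.
\end{cor}

\begin{remark}
Corollary~\ref{cor-hamming} fails for $m=4$. The distance-$2$ graph of $\cH(3,4)$ has eigenvalues $27,3,-5$, so it gives a primitive fusion of $\cT_4^3$ of rank $3$, and this lies in neither of the two possible intervals.
Similarly the distance-$2$ graph of $\cJ(10,3)$ has eigenvalues $63,3,-9$.
Thus Theorem~\ref{main} has genuine small exceptions.
We do not compute $m_0$, and we leave undecided the finitely many remaining pairs $(m,k)$ covered by neither theorem.
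\end{remark}

From \cite{E,EM} we take the description of fusions by partitions of $\{0,\dots,k\}^d$, and from \cite{EM} the plan of finding a Cameron or Hamming graph by examining the constants $p^a_{\beta,\beta}$.
In place of leading terms we study the pairs of vertices with the least distinguishing number, in the sense of Babai \cite{Ba}.
These are controlled by an inequality for two subsets of $\{0,\dots,k\}$, in which $d$ does not appear.
For $m\le 2k+1$ we also use Schur's device of taking $p$th powers modulo $p$ (see \cite[Chapter~IV]{W}).

\section{Notation}

Put $n=m-k$, $s=m-2k$ and $M=\binom mk$, and write $[q,r]=\{q,\dots,r\}$.
The scheme $\cJ(m,k)$ has adjacency matrices $A_b$, valencies $v_b=\binom kb\binom nb$ and structure constants $p^t_{b,c}$, where $b,c,t\in[0,k]$.
A prime, as in $v'_b$, refers to $\cJ(m-2,k-1)$, which has the same value of $s$.
The \emph{level} of $b$ is $\ell(b)=\min(2b,m-2b)$, and
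\[
P=\{b:\ell(b)>0\}=\begin{cases}[1,k]&\text{if }s>0,\\ [1,k-1]&\text{if }s=0.\end{cases}
\]
Subsets of $[0,k]$ are identified with their indicator functions. A subset is \emph{flat} if it is constant on $P$.

For vectors $a,b,c\in[0,k]^d$ we write
\begin{align*}
&A_b=A_{b_1}\otimes\dots\otimes A_{b_d},\qquad v_b=\prod_i v_{b_i},\qquad p^a_{b,c}=\prod_i p^{a_i}_{b_i,c_i},\\
&\ell(a)=\sum_i\ell(a_i),\qquad \supp(a)=\{i:a_i\in P\}.
\end{align*}
This is the usual support unless $s=0$.
A set in place of a subscript means a sum over that set, as in $A_\beta$, $v_\beta$, $p^a_{\beta,\gamma}$.
The set of unit vectors is $E=\{e_1,\dots,e_d\}$.
When a coordinate $i$ has been singled out we write $a=(a_i,\bar a)$.

The notation $f\gg g$ means $g=O(f)$, and $f\asymp g$ means $f\gg g\gg f$. No implied constant depends on $d$.

\section{Proof}

\subsection{A single coordinate}

Let $v_t\omega_t(j)$ be the eigenvalue of $A_t$ on the $j$th eigenspace of $\cJ(m,k)$. We use the two standard formulas \cite[Section~3.2]{BI}
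\begin{equation}\label{eberlein}
\omega_t(j)=\frac1{v_t}\sum_u(-1)^u\binom ju\binom{k-j}{t-u}\binom{n-j}{t-u}
=\sum_{u=0}^t(-1)^u\frac{\binom tu\binom ju\binom{m+1-j}u}{\binom ku\binom nu}.
\end{equation}
Applying Pascal's rule to $\binom ju$ in the first and to $\binom {t+1}u$ in the second gives, for $j\ge1$,
\begin{align}
kn\,\omega_t(j)&=(k-t)(n-t)\,\omega'_t(j-1)-t^2\omega'_{t-1}(j-1),\label{rec1}\\
\omega_t(j)-\omega_{t+1}(j)&=(1-\omega_1(j))\,\omega'_t(j-1)\qquad(t<k).\label{rec2}
\end{align}
Put $y_j=(k-j)(n+1-j)$. Then $y'_{j-1}=y_j$ and
\[
\omega_1(j)=\frac{y_j-k}{kn}=1-\frac{j(m+1-j)}{kn}.
\]

For a real function $g$ on $[0,k]$, let $\hat g(j)$ be the $j$th eigenvalue of $\sum_b g(b)A_b$ multiplied by $(m_j/M)^{1/2}$, where $m_j$ is the dimension of the $j$th eigenspace. Define
\[
B_t(g,h)=\sum_{b,c}p^t_{b,c}\,g(b)h(c)=\sum_j\omega_t(j)\hat g(j)\hat h(j),\qquad B_t(g)=B_t(g,g).
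\]
For a probability distribution $\pi$ on $P$ put $B_\pi=\sum_u\pi_uB_u$ and $\omega_\pi=\sum_u\pi_u\omega_u$, and
\begin{align*}
\Delta^\pi_t(g,h)&=B_\pi(g)+B_\pi(h)-2B_t(g,h),\\
Q^\pi_t(g)&=\sum_{j\ge1}\bigl(\omega_\pi(j)-|\omega_t(j)|\bigr)\hat g(j)^2.
\end{align*}
The superscript is omitted when $\pi_1=1$.
Our first goal is the inequality $\Delta_t^\pi(g,h)\ge0$ for subsets $g,h$.
The spectral formula shows that $\Delta_t^\pi(g,h)$ is unchanged when both sets are complemented.

Counting only those $k$-sets which avoid the symmetric difference of two given ones, we get
\begin{equation}\label{diag}
p^u_{b,b}\ge\binom{n-u}b\qquad(u\le b).
\end{equation}
In particular $p^1_{b,b}>0$ for $b\in P$.

\begin{lemma}\label{criterion}
Let $t\in P$, $\pi_1>0$ and $g,h\subseteq[0,k]$.
\begin{enumerate}
\item If $g$ and $h$ are flat and agree on $P$, then $\Delta^\pi_t(g,h)=0$.
\item Suppose that $h$ is flat and $g$ does not agree with $h$ on $P$. If $B_\pi(\{t\})>4$, or if $g$ is flat and $M>8$, then $\Delta^\pi_t(g,h)>0$.
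\item In all cases $\Delta^\pi_t(g,h)\ge Q^\pi_t(g)+Q^\pi_t(h)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1) and (2) we may assume $h\cap P=\emptyset$. In (1) all three terms then vanish.
In (2) the set $g$ meets $P$, so $B_\pi(g)>0$.
Moreover $B_t(g,h)\le2$, and $B_t(g,h)=0$ unless $t\in g$, or $s=0$ and $k-t\in g$. In these two cases $B_\pi(g)\ge B_\pi(\{t\})$.
If $g$ is flat then $B_\pi(g)\ge M-4$. This proves (2).
Part (3) follows from $2|\hat g\hat h|\le\hat g^2+\hat h^2$.
\end{proof}

To estimate $Q_t^\pi(g)$ we pass to the difference $\nabla g(b)=g(b+1)-g(b)$, regarded as a function for the scheme $\cJ(m-2,k-1)$.
If $g$ is a nonflat subset, then $\nabla g$ takes values in $\{0,\pm1\}$ and is nonzero somewhere on $P'$.

\begin{lemma}\label{gradient}
If $\phi=\nabla g$, then $\hat\phi(j-1)^2=(1-\omega_1(j))\hat g(j)^2$ for $1\le j\le k$.
\end{lemma}
\begin{proof}
Let $X,Y\subseteq[1,m-2]$ be $(k-1)$-sets at distance $t$.
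Compute $B_t(g)$ at the pair $X\cup\{m\}$, $Y\cup\{m\}$, and $B_{t+1}(g)$ at the pair $X\cup\{m\}$, $Y\cup\{m-1\}$.
Only $k$-sets containing exactly one of $m-1,m$ contribute to the difference.
If $W\subseteq[1,m-2]$ is at distances $b,c$ from $X,Y$, then $W\cup\{m\}$ and $W\cup\{m-1\}$ together contribute $\phi(b)\phi(c)$.
Thus $B_t(g)-B_{t+1}(g)=B'_t(\phi)$ for all $t<k$.
Now use \eqref{rec2} and the invertibility of the matrix $(\omega'_t(j))$.
\end{proof}

For nonzero $\phi$ on $[0,k-1]$, let $\E_\phi$ be the average over $j\in[1,k]$ with weights proportional to $\hat\phi(j-1)^2$.
Then $\E_\phi\,\omega'_u(j-1)=B'_u(\phi)/B'_0(\phi)$, and by the lemma
\begin{equation}\label{sign}
Q^\pi_t(g)\ \text{ has the same sign as }\ \E_{\nabla g}\,\frac{\omega_\pi(j)-|\omega_t(j)|}{1-\omega_1(j)}.
\end{equation}

The form $B_1$ is indefinite, so we must use the restriction on the values of $\phi$.
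Let $w_b=p^1_{b,b+1}=\binom{k-1}b\binom{n-1}b$, with $w_{-1}=w_k=0$. We have
\begin{equation}\label{p1}
w_b=\frac{(k-b)(n-b)}{kn}v_b,\qquad w_{b-1}=\frac{b^2}{kn}v_b,\qquad p^1_{b,b}=\frac{b(m-2b)}{kn}v_b.
\end{equation}
If $\phi\colon[0,k]\to\{0,\pm1\}$, a \emph{run} of $\phi$ is a maximal interval on which $\phi$ is nonzero and alternates in sign.

\begin{lemma}\label{runs}
Let $\phi\colon[0,k]\to\{0,\pm1\}$ and $\tau\in\mathbb R$. Put
\[
\kappa=\frac{s^2-m}{m(m-1)},\qquad\lambda_b=\frac{4b}{m-1}-\tau,\qquad\partial[q,r]=(2-\lambda_{q-1})w_{q-1}+\lambda_rw_r.
\]
Then
\begin{equation}\label{runineq}
B_1(\phi)\ge\sum_{\text{runs }I}\partial I+\sum_b\Bigl(\tau+(\kappa-\tau)\frac{mb}{kn}\Bigr)v_b\phi(b)^2.
\end{equation}
Suppose also that $\phi(b)\ne0$ for some $b\ge1$. If $s^2>m$ then $B_1(\phi)>0$.
If $s^2\ge3m$ then $B_1(\phi)\ge\frac2{m-1}B_0(\phi)$, with strict inequality if $s^2>3m$.
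\end{lemma}
\begin{proof}
From \eqref{p1} and $m^2-4kn=s^2$ one checks that
\[
p^1_{b,b}=(2-\lambda_{b-1})w_{b-1}+\lambda_bw_b+\Bigl(\tau+(\kappa-\tau)\frac{mb}{kn}\Bigr)v_b.
\]
Substitute this in $B_1(\phi)=\sum p^1_{b,b}\phi(b)^2+2\sum w_b\phi(b)\phi(b+1)$.
If $b$ and $b+1$ lie in the same run then the terms containing $w_b$ cancel, and otherwise $\phi(b)\phi(b+1)\ge0$. This gives \eqref{runineq}.

For the last two claims take $\tau=0$ and $\tau=2/(m-1)$ respectively.
The only run that can have $\partial I<0$ is $\{0\}$, for which $\partial I=-\tau$.
If it occurs then there is another run $[q,r]$ with $q\ge1$, and $\partial[q,r]\ge2-\lambda_{q-1}>\tau$. So $\sum\partial I\ge0$, and the claims follow.
\end{proof}

\subsection{The range $s\ge3\sqrt k$}

\begin{lemma}\label{eig1}
Let $s\ge6$ and $2\le t\le k$. Put $\mu=y_j/(k(n+1))$ and $\eps=2/(n(n-1))$. Then
\[
|\omega_t(j)|\le\eps(1-\mu)+\tfrac14\mu+\tfrac34\mu^2.
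\]
\end{lemma}
\begin{proof}
Note that $0\le\mu\le1$ and $n\ge8$. For $t=2$, \eqref{eberlein} gives
\[
\omega_2(j)=\eps+\frac{y_j(y_j-n-3k+2)}{k(k-1)n(n-1)}.
\]
Since $\omega_2(0)=1$ and $y_j=\mu y_0$, we get $\omega_2(j)\le\eps+(1-\eps)\mu^2$, which suffices because $\eps\le1/4$.
Since $y_j=0$ or $y_j\ge n-k+2$, we also get $-\omega_2(j)\le-\eps+2(n+1)\eps\mu$.
So we need
\[
\bigl((2n+3)\eps-\tfrac14\bigr)\mu\le2\eps+\tfrac34\mu^2.
\]
The right side is at least $\sqrt{6\eps}\,\mu\ge\sqrt{12}\,\mu/n$, and
$n((2n+3)\eps-\frac14)=4+\frac{10}{n-1}-\frac n4\le\frac{24}7<\sqrt{12}$.

For $t\ge3$ we use induction on $k$, and we may assume $j\ge1$.
Let $\theta=((k-t)(n-t)+t^2)/(kn)$. We claim that
\[
\theta\le(1-1/k)^2(1-2/n).
\]
By convexity it is enough to check $t=3$ and $t=k$, where the claim reads $14\le m+(n-2)/k$ and $k^3\le(k-1)^2(n-2)$. Both hold for $k\ge3$ and $n\ge k+6$.
The parameters for $\cJ(m-2,k-1)$ at $j-1$ satisfy $\eps=(1-2/n)\eps'$ and $\mu=\rho\mu'$, where $\rho=\frac{(k-1)n}{k(n+1)}$.
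The claim gives $\theta\eps'\le\eps$ and $\theta\le\rho^2$, so the result follows from \eqref{rec1}.
\end{proof}

\begin{prop}\label{large-s}
Let $s\ge3\sqrt k$, $t\in P$ and $g,h\subseteq[0,k]$. Then $\Delta_t(g,h)\ge0$.
If equality holds then $g$ and $h$ agree on $P$, and if moreover $t\ge2$ then they are flat.
\end{prop}
\begin{proof}
We have $\Delta_1(g,h)=B_1(g-h)$ and $s^2>m$, so Lemma~\ref{runs} deals with $t=1$.
Let $t\ge2$. By \eqref{diag}, $p^1_{t,t}\ge n-1>4$, so by Lemma~\ref{criterion} it remains to prove $\Delta_t(g,h)>0$ when neither set is flat.

If $k=2$ then $m\ge9$, and we may assume $g\cap P=\{1\}$.
If $h\cap P=\{1\}$ then $\Delta_2(g,h)\ge2(m-2)-8>0$. If $h\cap P=\{2\}$ then
\[
\Delta_2(g,h)=m-2+\binom{m-3}2-4(m-4)=\tfrac12(m-5)(m-8)>0.
\]

Now let $k\ge3$, so that $s\ge6$ and $n\ge9$. We show that $Q_t(g)>0$ for every nonflat $g$. Let $\phi=\nabla g$.
Since $\omega_1(j)=\mu-(1-\mu)/n$, Lemma~\ref{eig1} gives
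\[
\frac{\omega_1(j)-|\omega_t(j)|}{1-\omega_1(j)}\ge\frac n{n+1}\Bigl(\frac{3y_j}{4k(n+1)}-\frac{n+1}{n(n-1)}\Bigr).
\]
As $(n+1)^2/(n(n-1))\le25/18$, it is enough by \eqref{sign} to show that $\E_\phi y_j>50k/27$.
We have $m-2=2k+(s-2)\le2s^2/9+s^2/9$, so Lemma~\ref{runs} applies in $\cJ(m-2,k-1)$ and yields
\begin{align*}
\E_\phi y_j=(k-1)\Bigl(1+(n-1)\frac{B'_1(\phi)}{B'_0(\phi)}\Bigr)
&\ge(k-1)\Bigl(2+\frac{s+1}{2k+s-3}\Bigr)\\
&\ge2k-2+\frac{7(k-1)}{2k+3}\ge2k-\frac49\ge\frac{50k}{27}.
\end{align*}
The last inequality is strict if $k>3$. If $k=3$ then $s^2>3(m-2)$, so the first is strict.
\end{proof}

\subsection{The range $s<3\sqrt k$}

When $s^2<m$ the function $(-1)^b$ makes $B_1$ negative, and Proposition~\ref{large-s} fails.
We show that this function is essentially the only obstruction away from small levels, and we overcome it by choosing $\pi$ suitably.
In this subsection $k\to\infty$ and $s=O(\sqrt k)$.

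By \eqref{p1} and the concavity of $b(m-2b)$,
\begin{equation}\label{p1lower}
p^1_{b,b}\ge v_b/n\qquad(b\in P).
\end{equation}

\begin{lemma}\label{local}
If $\ell(b),\ell(c)=O(1)$, then $v_b\asymp k^{\ell(b)}$ and $p^t_{b,c}=O\bigl(k^{-\ell(t)/2}\sqrt{v_bv_c}\bigr)$ uniformly in $t$.
\end{lemma}
\begin{proof}
The first claim follows from $v_b=\binom kb\binom nb=\binom k{k-b}\binom n{n-b}$.
For $k$-sets $X,Y$ let $D(X,Y)$ be the smaller of $X\triangle Y$ and its complement. Its size is the level of their distance.
Fix $X,Y$ at distance $t$, let $W$ be counted by $p^t_{b,c}$, and put $U=D(X,W)$, $V=D(Y,W)$.
Then $D(X,Y)=U\triangle V$ has bounded size, and $U$ has exactly $(\ell(b)+\ell(c)-\ell(t))/2$ points outside it.
Each $U$ comes from at most two sets $W$, so the bound follows.
\end{proof}

\begin{lemma}\label{structure}
Consider a sequence of nonzero functions $\phi\colon[0,k]\to\{0,\pm1\}$ with $B_1(\phi)\le O(B_0(\phi)/k)$. Along a subsequence, either
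\begin{enumerate}
\item[(a)] $\phi$ is nonzero only at points of bounded level, or
\item[(b)] $B_0(\phi-\psi)=o(M)$, where $\psi(b)=\pm(-1)^b$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first check that
\begin{equation}\label{cheeger}
w_r\gg k^{-1/2}\min(v_{[0,r]},v_{[r+1,k]})\qquad(-1\le r\le k).
\end{equation}
By \eqref{p1}, $w_b-w_{b-1}=(1-b/b^*)v_b$, where $b^*=kn/m$.
If $|r-b^*|\ge\sqrt k$, we get \eqref{cheeger} by summing this over $b\le r$ or over $b>r$.
Otherwise $r$ is within $O(\sqrt k)$ of both $k/2$ and $n/2$, and Stirling's formula gives $w_r\asymp2^m/k\asymp M/\sqrt k$.

Apply \eqref{runineq} with $\tau=0$. Since $\kappa=O(1/k)$, the nonnegative numbers $\partial I$ have sum $O(B_0(\phi)/k)$.
Call a run $I=[q,r]$ \emph{low} if $r\le k/4$, \emph{high} if $q\ge3k/4$, and \emph{central} otherwise.
For a central run, \eqref{cheeger} gives
\[
\partial I\gg w_{q-1}+w_r\gg k^{-1/2}\min(v_I,M-v_I).
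\]
If some central run has $v_I\ge M/2$, then $M-v_I=O(M/\sqrt k)$ and (b) holds.

Otherwise the central runs contribute only $o(B_0(\phi))$ to $B_0(\phi)=\sum_Iv_I$.
The ratio $v_{b+1}/v_b$ is at least $2$ for $b\le k/4$ and at most $1/2$ for $b\ge3k/4$.
Hence there is a low run with $v_r\gg B_0(\phi)$ or a high run with $v_q\gg B_0(\phi)$.
By \eqref{p1}, this run has $\partial I\gg rv_r/k$ or $\partial I\gg(m-2q+1)v_q/k$ respectively, so $r$ or $m-2q$ is bounded.
Thus $B_0(\phi)\le k^{O(1)}$.
Whenever $\phi(b)\ne0$ we have $\binom nb\le B_0(\phi)$, so $\ell(b)\le2\min(b,n-b)=O(1)$.
\end{proof}

\begin{lemma}\label{eig2}
If $\ell(t)\ge2L$, where $L$ is a positive integer, then $|\omega_t(j)|\le\max(1-j/n,\,2L/n)^L$.
\end{lemma}
\begin{proof}
We have $L\le t\le n-L$.
By \eqref{eberlein} and Vandermonde's identity, $|\omega_t(j)|$ is at most the maximum over $u\in[0,j]$ of
\[
\binom{n-j}{t-u}\Big/\binom nt=\frac{(t)_u(n-t)_{j-u}}{(n)_j},
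\]
where $(t)_u$ is the falling factorial.
This is the probability that a random $t$-subset of $[1,n]$ meets $[1,j]$ in a given $u$-set. So the maximum is nonincreasing in $j$, and we may assume $j\le n-2L$.
A nonzero numerator is a product of $j$ members of the list $1,\dots,t,1,\dots,n-t$.
For $L\le x\le n-L$, at most $n-L-x$ members of this list exceed $x$.
Therefore the numerator is at most $(n-L)_j$, and $(n-L)_j/(n)_j=(n-j)_L/(n)_L\le(1-j/n)^L$.
\end{proof}

\begin{prop}\label{small-s}
If $k$ is sufficiently large and $0\le s<3\sqrt k$, there is a distribution $\pi$ on $\{1,2,3\}$ such that $\Delta^\pi_t(g,h)\ge0$ for all $g,h\subseteq[0,k]$ and all $t$ with $\ell(t)\ge200$, with equality only if $g$ and $h$ are flat.
\end{prop}
\begin{proof}
Suppose this fails for a sequence of pairs $(m,k)$ with $k\to\infty$. We may assume $s/\sqrt m\to\sigma$.
Define the Hermite values $H_r$ by $H_0=1$, $H_1=\sigma$ and $H_{r+1}=\sigma H_r-rH_{r-1}$. Then
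\[
H_2=\sigma^2-1,\qquad H_4=\sigma^4-6\sigma^2+3,\qquad H_6=\sigma^6-15\sigma^4+45\sigma^2-15.
\]
These are positive for $\sigma^2\ge2$, for $\sigma^2\le\frac12$, and for $\frac12\le\sigma^2\le2$, respectively.
So we can fix $r_1,r_2>0$ and $r_3=1$ with $\sum_ur_u2^{-u}H_{2u}>0$.
Let $\pi_u$ be proportional to $r_uk^u$.

By \eqref{diag} and Lemma~\ref{criterion}, for each large pair in the sequence there are a nonflat $g$ and a $t$ with $\ell(t)\ge200$ such that $Q^\pi_t(g)\le0$. Put $\phi=\nabla g$. By \eqref{sign},
\begin{equation}\label{contra}
\E_\phi\Psi\le0,\qquad\text{where}\quad\Psi(j)=k^3\,\frac{\omega_\pi(j)-|\omega_t(j)|}{1-\omega_1(j)}.
\end{equation}

\emph{Step 1: estimates for $\Psi$.}
Let $\xi=y_j/k$, so that $0\le\xi\le n+1$. The three-term recurrence
\[
k(\xi-1)\omega_u=u^2\omega_{u-1}+u(m-2u)\omega_u+(k-u)(n-u)\omega_{u+1}
\]
shows that, for fixed $u$, $k^u\omega_u(j)$ is a polynomial of degree $u$ in $\xi$ whose coefficients converge to those of a monic polynomial $\Lambda_u$.
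The same holds for $k^u\omega'_u(j-1)$, with the same $\Lambda_u$.
Hence $k^3\omega_\pi(j)$ converges coefficientwise to the monic cubic $T=\sum_ur_u\Lambda_u$.
Fix $K_0\ge9$ such that, for large $k$, we have $k^3\omega_\pi(j)\ge\xi^3/2$ whenever $\xi\ge K_0$. We claim that
\begin{equation}\label{Psi}
\Psi=T(\xi)+o(1)\ \text{ uniformly for bounded }\xi,\qquad\Psi\ge\xi^3/8\ \text{ for }\xi\ge K_0.
\end{equation}

Let $x=\max(1-j/n,200/n)$. Since $(n-j)^2\le2y_j+s^2$, we have $x^2\le(2\xi+9)/k$. By Lemma~\ref{eig2},
\[
k^3|\omega_t(j)|\le(2\xi+9)^3x^{94}.
\]
For bounded $\xi$ both $x$ and $\omega_1(j)$ tend to $0$, which gives the first claim.
Let $\xi\ge K_0$. If $j\ge n/20$ then $k^3|\omega_t(j)|\le27(0.95)^{94}\xi^3\le\xi^3/4$, and so $\Psi\ge\xi^3/8$.
If $1\le j<n/20$ then $1-\omega_1(j)\le3j/n$, so $\omega_\pi(j)\ge1-9j/n$ by \eqref{rec2}, while
\[
|\omega_t(j)|\le(1-j/n)^{100}\le(1+20j/n)^{-1}\le1-10j/n.
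\]
Thus $\Psi\ge k^3/3\ge\xi^3/8$. This proves \eqref{Psi}.

\emph{Step 2: a model for $\phi$.}
By \eqref{contra} and \eqref{Psi}, $\E_\phi\xi=O(1)$, and so $B'_1(\phi)\le O(B'_0(\phi)/k)$.
Apply Lemma~\ref{structure} in $\cJ(m-2,k-1)$, and in case (a) put $\psi=\phi$. Let
\[
\nu_u=k^uB'_u(\psi)/B'_0(\psi)=\E_\psi\,k^u\omega'_u(j-1).
\]
We claim that
\begin{equation}\label{nu}
\nu_1,\dots,\nu_4\text{ are bounded},\qquad\liminf\,(r_1\nu_1+r_2\nu_2+r_3\nu_3)>0.
\end{equation}

In case (a), let $\ell^*$ be the largest level at which $\psi$ is nonzero. It is positive because $g$ is not flat.
By Lemma~\ref{local}, each of the boundedly many pairs $(b,c)$ contributes $O(1)$ to $\nu_u$, and contributes $o(1)$ unless $b$ and $c$ both have level $\ell^*$.
Distinct points of level $\ell^*$ differ by $k-O(1)$, so such pairs contribute nothing.
Hence $\nu_u\ge-o(1)$, and $\nu_1\ge1-o(1)$ by \eqref{p1lower}.

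In case (b), $\nu_u=k^u\chi_{2u}$, where $\chi_r$ is the mean of $(-1)^{|W\cap[1,r]|}$ over the $(k-1)$-subsets $W$ of $[1,m-2]$.
Since $\sum_{i=1}^{m-2}(-1)^{|W\cap\{i\}|}=s$, we have $s\chi_r=r\chi_{r-1}+(m-2-r)\chi_{r+1}$.
By induction $m^{r/2}\chi_r\to H_r$, so $\nu_u\to2^{-u}H_{2u}$. This proves \eqref{nu}.

\emph{Step 3: the contradiction.}
The first part of \eqref{nu} shows successively that $\E_\psi\xi,\dots,\E_\psi\xi^4$ are bounded. The second part then gives $\liminf\E_\psi T(\xi)>0$.
The range $\xi>K$ contributes $O(1/K)$ to this average, so we can fix $K\ge K_0$ with $\liminf\E_\psi\bigl(T(\xi)1_{\xi\le K}\bigr)>0$.
Since $\sum_j(\hat\phi(j)-\hat\psi(j))^2=B'_0(\phi-\psi)=o(B'_0(\psi))$, the distributions defining $\E_\phi$ and $\E_\psi$ differ by $o(1)$ in total variation. By \eqref{Psi},
\[
\E_\phi\Psi\ge\E_\phi\bigl(\Psi1_{\xi\le K}\bigr)=\E_\psi\bigl(T(\xi)1_{\xi\le K}\bigr)+o(1),
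\]
which contradicts \eqref{contra}.
\end{proof}

\subsection{Fusions, and the proof of Theorem~\ref{explicit}}

Let $\X$ be a primitive fusion of $\cJ(m,k)^d$ and let $\fS$ be the corresponding partition of $[0,k]^d$.
Following \cite{EM}, we call its cells \emph{basic sets} and their unions \emph{$\fS$-sets}.
If $\beta$ and $\gamma$ are $\fS$-sets then $a\mapsto p^a_{\beta,\gamma}$ is constant on each basic set.
Call an $\fS$-set \emph{proper} if it is nonempty and does not contain $0$.
The graph of a proper $\fS$-set is connected, so
\begin{equation}\label{prim}
\text{the supports of the elements of a proper $\fS$-set cover }[1,d].
\end{equation}

Put $F(a)=\sum_{\beta\in\fS}p^a_{\beta,\beta}$, so that $M^d-F(a)$ is the number of vertices distinguishing a pair of type $a$.
Let $\Gamma$ be the set of nonzero vectors at which $F$ is largest.
For a proper $\fS$-set $\gamma$, let $\gamma^+$ be the set of nonzero $a$ at which $p^a_{\gamma,\gamma}$ is largest.
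Both $\Gamma$ and $\gamma^+$ are proper $\fS$-sets.

Single out a coordinate $i$. The \emph{fibres} of a set $\gamma\subseteq[0,k]^d$ are the sets $\gamma_{\bar b}=\{t:(t,\bar b)\in\gamma\}$.
Since $\sum_{\bar c}p^{\bar a}_{\bar b,\bar c}=v_{\bar b}$, we have
\begin{equation}\label{fibre}
\sum_u\pi_u\,p^{ue_i}_{\gamma,\gamma}-p^a_{\gamma,\gamma}
=\frac12\sum_{\bar b,\bar c}p^{\bar a}_{\bar b,\bar c}\,\Delta^\pi_{a_i}(\gamma_{\bar b},\gamma_{\bar c}).
\end{equation}
This identity is the reason that our bounds do not involve $d$.

To use the cases of equality, call a function $f$ on vectors \emph{$a$-invariant} if $f(b)=f(c)$ whenever $p^a_{b,c}>0$.
Call a set $C$ of vectors \emph{closed} if $A_C$ is the matrix of an equivalence relation.
The vectors $a$ for which a given $f$ is $a$-invariant form a closed set, and the indicator function of a closed set $C$ is $a$-invariant for each $a\in C$.
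If $j\in\supp(a)$ then $p^{e_j}_{a,a}>0$, so $a$-invariance implies $e_j$-invariance. Therefore
\begin{equation}\label{inv}
\text{an $a$-invariant function does not depend on the coordinates in }\supp(a).
\end{equation}

The next lemma is used in \cite{EM} for the Johnson graph. We also need it for the folded graph.

\begin{lemma}\label{cartesian}
Let $G$ be a distance-regular graph in which vertices at distance $2$ have four common neighbours.
If the $d$th Cartesian power of $G$ is a union of relations of a scheme, then the multiset of the $d$ coordinate distances is constant on each relation of that scheme.
\end{lemma}
\begin{proof}
The total distance $w$ is constant on each relation. View the multiset as a partition of $w$ and use induction on $w$.
For $w=2$ the two partitions are told apart by the number of common neighbours, which is $4$ or $2$.
Let $w\ge3$. By induction, the relation containing a pair determines the set of Young diagrams obtained from its diagram by removing one box.
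If there are several, the diagram is their union.
If there is only one, the diagram is a rectangle, and different rectangles with $w\ge3$ boxes remain different when their corners are removed.
\end{proof}

Thus conclusion (1) holds whenever $E$ is an $\fS$-set.

\begin{proof}[Proof of Theorem~\ref{explicit}]
Summing \eqref{fibre} over the basic sets and using Proposition~\ref{large-s}, we get $F(a)\le F(e_i)$ for $i\in\supp(a)$. By \eqref{prim}, $E\subseteq\Gamma$.

Call a nonempty $S\subseteq[1,d]$ \emph{collapsed} if the basic set containing $b$ depends on $b|_S$ only through whether $b|_S=0$.
We claim that $S=\supp(a)$ is collapsed for every $a\in\Gamma\setminus E$.
For each $i\in S$, all terms on the right of \eqref{fibre} vanish.
If $S=\{i\}$ then $a_i\ge2$, so all fibres are flat, as required.
Let $|S|\ge2$. By \eqref{inv}, if $i\in S$ and $b_i>0$ then we may change the other coordinates in $S$ without leaving the basic set of $b$.
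Two such changes take any nonzero $b|_S$ to $(1,\dots,1)$, which proves the claim.

If no set is collapsed then $\Gamma=E$, and (1) holds. Assume otherwise.
The union of two intersecting collapsed sets is collapsed, so the maximal collapsed sets are disjoint.
By the claim, $\Gamma$ consists of the nonzero vectors supported in a maximal collapsed set $S$, together with the $e_i$ for which $i$ lies in no collapsed set.
For these two kinds of vector, $p^a_{\Gamma,\Gamma}$ equals $M^{|S|}-2$ and $m-2$ respectively.
Applying \eqref{prim} to a basic subset of $\Gamma$ shows that all these values coincide.
The second kind can occur only if $k\ge2$, and then $M>m$; so it does not occur.
Hence the maximal collapsed sets partition $[1,d]$ into parts of a common size $e$, and $\cT_{M^e}^{d/e}\le\X$.
The graph of $\Gamma$ is the corresponding Hamming graph, so $\X\le\cH(d/e,M^e)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

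By Theorem~\ref{explicit} we may assume that $s<3\sqrt k$, and hence that $k$ is large.
Call a coordinate \emph{flat} if all fibres of all basic sets in that direction are flat, and let $N$ be the set of nonflat coordinates.
Call a proper $\fS$-set $\gamma$ \emph{local} if $\ell(b_i)<200$ for all $b\in\gamma$ and $i\in N$.

\begin{lemma}\label{descent}
The set $\Gamma$ is local. If $\gamma$ is local, then $\gamma^+$ contains $e_i$ for every flat $i$, and each $a\in\gamma^+$ whose support meets $N$ has $\supp(a)\subseteq N$ and $\ell(a)\le2$.
In particular $\gamma^+$ is local.
\end{lemma}
\begin{proof}
Let $a\in\Gamma$ and $\ell(a_i)\ge200$. Since $\sum_u\pi_uF(ue_i)\le F(a)$, Proposition~\ref{small-s} and \eqref{fibre} show that $i$ is flat. So $\Gamma$ is local.

Let $a\in\gamma^+$, and suppose that some $i\in\supp(a)$ is flat.
By Lemma~\ref{criterion}(1,2) and \eqref{fibre}, $e_i\in\gamma^+$ and the set $\{\bar b:(1,\bar b)\in\gamma\}$ is $\bar a$-invariant.
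This set is nonempty by \eqref{prim}, so \eqref{inv} and locality imply $\supp(a)\cap N=\emptyset$.
By \eqref{prim}, every flat $i$ arises in this way.

Now suppose that $S=\supp(a)$ is a nonempty subset of $N$. Let $b,c\in\gamma$ with $p^a_{b,c}>0$ and $v_b\ge v_c$.
For $i\notin S$, the entry $b_i$ determines $c_i$, and $p^{a_i}_{b_i,c_i}=v_{b_i}=v_{c_i}$.
So there is an absolute constant $K\ge1$ such that each $b$ has at most $K^{|S|}$ partners $c$ and, by Lemma~\ref{local}, $p^a_{b,c}\le K^{|S|}k^{-\ell(a)/2}v_b$.
Also $\supp(b)$ meets $S$, since otherwise $v_{b_i}=1<v_{c_i}$ for all $i\in S$. Using \eqref{p1lower},
\[
p^a_{\gamma,\gamma}\le2K^{2|S|}k^{-\ell(a)/2}\sum_{i\in S}\ \sum_{b\in\gamma,\ b_i\in P}v_b
\le2nK^{2|S|}k^{-\ell(a)/2}\sum_{i\in S}p^{e_i}_{\gamma,\gamma}.
\]
Here $|S|\le\ell(a)$ and $0<p^{e_i}_{\gamma,\gamma}\le p^a_{\gamma,\gamma}$. For large $k$ this forces $\ell(a)\le2$.
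\end{proof}

When $s=0$ we put $Z=\{0,k\}^d$. This is an elementary abelian $2$-group acting on $[0,k]^d$ by $zb=(|z_i-b_i|)_i$, and $A_zA_b=A_{zb}$.

\begin{lemma}\label{axes}
There is a proper $\fS$-set $\delta$, containing $e_i$ for every flat $i$, in which every vector whose support meets $N$ has the form $e_i$ or, if $s\in\{1,2\}$, possibly $ke_i$.
\end{lemma}
\begin{proof}
Let $\gamma=\Gamma^+$. If $s\ge2$ we can take $\delta=\gamma$.

If $s=1$, the same choice works unless $\gamma$ contains $ke_i+ke_j$ for distinct $i,j\in N$.
In that case let $\eta$ be the set of nonzero $c$ for which $p^c_{\gamma,\gamma}$ is odd.
We have $A_\gamma^2\equiv\sum_{a\in\gamma}A_a^2\pmod2$ and $A_k^2=nI+A_1$.
So $e_i+e_j\in\eta$, and vectors in $\eta$ have entries at most $2$ on $N$.
Then $\eta$ is local and vectors in $\eta^+$ have entries at most $4$ on $N$, so $\delta=\eta^+$ works.

If $s=0$ we take $\delta=\gamma^+$. We must exclude vectors $ze_i$ with $i\in N$ and $0\ne z\in Z$.
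The elements of $\gamma$ whose support contains $i$ form a set $\zeta e_i$, where $\emptyset\ne\zeta\subseteq Z$.
Let $r=|\zeta\cap z\zeta|$. From $A_1^2=k^2I+(m-2)A_1+4A_2$ we get
\[
p^{ze_i}_{\gamma,\gamma}\le2|\zeta|+(m-2)r,\qquad p^{e_i}_{\gamma,\gamma}\ge(m-2)|\zeta|,\qquad p^z_{\gamma,\gamma}\ge k^2r.
\]
For large $k$ the first of these three constants is less than the maximum of the other two, so $ze_i\notin\gamma^+$.
\end{proof}

We finish by distinguishing three cases.

\subsubsection*{Case 1: $N\ne\emptyset$}
Let $\alpha$ be a basic subset of $\delta$.
Take $i\in N$ and $a\in\alpha$ with $i\in\supp(a)$.
If $p^a_{b,c}>0$ then $i$ lies in the support of $b$ or of $c$, so Lemma~\ref{axes} gives $p^a_{\delta,\delta}=O(k^2)$.
If some coordinate $j$ were flat, we could instead choose $a\in\alpha$ with $j\in\supp(a)$.
Then $\delta$ would contain $te_j$ and $(t,\bar a)$ for all $t\in P$, giving $p^a_{\delta,\delta}\ge M-4$.
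This is a contradiction, so $N=[1,d]$.

If $s\ge3$ then $\alpha=E$, and (1) holds.

If $s=0$ then $E\subseteq\alpha\subseteq E\cup Z$, so
\[
A_\alpha^3-A_\alpha\equiv\sum_i(A_{e_i}^3-A_{e_i})\pmod3.
\]
The coefficient of $A_2$ in $A_1^3$ is $4(3m-10)$, which is not divisible by $3$.
Hence there is a proper $\fS$-set $\eta$ with all entries at most $3$.
Vectors in $\eta^+$ have entries at most $6$, so $\eta^+=E$ by Lemma~\ref{descent} and \eqref{prim}. Again (1) holds.

Let $s\in\{1,2\}$ and put $\alpha_i=\{t:te_i\in\alpha\}$. For $a\in\alpha$ with support $\{i\}$,
\[
p^a_{\alpha,\alpha}=\begin{cases}
m-2&\text{if }\alpha_i=\{1\},\\
0&\text{if }\alpha_i=\{k\},\\
m-2+\binom{n-1}k&\text{if }\alpha_i=\{1,k\},\ a=e_i,\\
2ks&\text{if }\alpha_i=\{1,k\},\ a=ke_i.
\end{cases}
\]
The first three values are distinct, so $\alpha_i$ does not depend on $i$.
If $\alpha_i=\{1\}$ then $\alpha=E$.
If $\alpha_i=\{k\}$ then $p^a_{\alpha,\alpha}$ equals $\binom{n-1}k$ on $E$, and equals $\binom{n-2}k$, $2$ or $0$ at the other nonzero vectors, so $E$ is an $\fS$-set. In both cases (1) holds.

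If $\alpha_i=\{1,k\}$ then the last two values agree, which forces $s=1$.
The graph of $\alpha$ is then the Cartesian power of the folded Johnson graph, so $\X\le\cD(k,d)$ by Lemma~\ref{cartesian}.
In particular, distinct vectors $(u,\bar b)$ and $(u^*,\bar b)$ can lie in the same basic set only if $u^*=k+1-u$.
Since $\cF_k$ is a scheme, $B_1(\{u,u^*\})=B_k(\{u,u^*\})$ for $u^*=k+1-u$. Therefore
\[
0=F(e_i)-F(ke_i)=2\sum v_{\bar b}\,\bigl(p^k_{u,u^*}-p^1_{u,u^*}\bigr),
\]
where the sum is over those $\bar b$ and $1\le u<u^*=k+1-u$ for which $(u,\bar b)$ and $(u^*,\bar b)$ lie in different basic sets.
Now $p^k_{u,u^*}=\binom ku\binom k{u-1}$, while $p^1_{u,u^*}$ is $\binom ku\binom{k-1}{u-1}$ if $k=2u$ and is zero otherwise.
Every term is positive, so the sum is empty. Thus $\cF_k^d\le\X$, and (3) holds.

\subsubsection*{Case 2: $N=\emptyset$ and $s>0$}
Here $\X$ is a fusion of $\cT_M^d$, and Corollary~\ref{cor-hamming} gives (2).

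\subsubsection*{Case 3: $N=\emptyset$ and $s=0$}
For each $i$, let $C_i$ be the set of $a=(a_i,\bar a)$ such that the function sending $\bar b$ to the basic set of $(1,\bar b)$ is $\bar a$-invariant. This set is closed.
By Lemma~\ref{criterion}(1,2) and \eqref{fibre}, if $i\in\supp(a)$ then $F(a)\le F(e_i)$, with equality exactly when $a\in C_i$. So $E\subseteq\Gamma$ by \eqref{prim}, and
\begin{equation}\label{Ci}
a\in\Gamma\iff a\in C_i\qquad(i\in\supp(a)).
\end{equation}

Let $0\ne z\in C_i\cap Z$. The pairs of fibres $g,h$ occurring in \eqref{fibre} for $a=z$ agree on $P$. After complementing both if necessary, they lie in $\{0,k\}$, and
\begin{equation}\label{negative}
\Delta_{z_i}(g,h)=-2B_{z_i}(g,h)\le0.
\end{equation}
Thus $F(z)\ge F(e_i)$. It follows that $C_i\setminus\{0\}\subseteq\Gamma$, and that equality always holds in \eqref{negative}.

Suppose that $j\ne i$ lies in the support of an element of $C_i$.
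By \eqref{inv}, membership of $C_i$ does not depend on coordinates $i$ and $j$.
Setting both coordinates to $1$ in any element of $C_i$ gives an element of $C_j$, by \eqref{Ci}.
So membership of $C_j$ does not depend on them either, and $C_i\subseteq C_j$. By symmetry $C_i=C_j$.
From now on $C$ ranges over the distinct sets $C_i$, and $S_C=\{i:C_i=C\}$.
The elements of $C$ have support in $S_C$, and membership of $C$ does not depend on the coordinates in $S_C$.
By \eqref{prim} and \eqref{Ci},
\begin{equation}\label{meets}
\text{every basic subset of $\Gamma$ meets every }C\setminus Z.
\end{equation}

If $a\in C\setminus Z$ and $p^a_{b,c}>0$ with $b,c\in\Gamma$, then one of $b,c$ lies in $C$ by \eqref{Ci}, and hence both do. So $p^a_{\Gamma,\Gamma}=v_C-2$.
By \eqref{meets}, $v=v_C$ does not depend on $C$.
A nonzero $z$ lying in two different sets $C$ would have $p^z_{\Gamma,\Gamma}>v-2$, contrary to \eqref{meets}.
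Hence the off-diagonal entries of $\sum_CA_C$ are $0$ or $1$.

Let $p$ be an odd prime dividing $M=\binom{2k}k$.
Then $A_C^2=vA_C\equiv0\pmod p$. Since $A_\Gamma-\sum_CA_C$ is an integer combination of the matrices $A_z$ $(z\in Z)$, and $A_z^p=A_z$, we get
\[
A_\Gamma-A_\Gamma^p\equiv\sum_CA_C\pmod p.
\]
Therefore $\sum_CA_C$ lies in the Bose--Mesner algebra of $\X$.
So does $\Pi=\prod_C(I+A_C)$, which is a polynomial in $\sum_CA_C$ because the $A_C/v$ are commuting idempotents.

Suppose that some $C$ contains a nonzero vector $z$ vanishing on $S_C$, and let $a\in C\setminus Z$.
Each term in the expansion of $\Pi$ is a positive multiple of the matrix of an equivalence relation.
The terms involving $A_C$ contribute equally to the coefficients of $A_z$ and $A_a$.
The other terms contribute nothing to $A_a$, while the product of all $A_D$ with $D\ne C$ contributes positively to $A_z$.
So $z$ and $a$ lie in different basic sets, contrary to \eqref{meets}.
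Hence $C$ consists exactly of the vectors vanishing outside $S_C$.
The sets $S_C$ then have a common size $e$, and $\sum_C(A_C-I)$ is the matrix of a Hamming graph. Thus $\X\le\cH(d/e,M^e)$.

Finally, fix $C$ and a vector $b$ vanishing on $S_C$.
By flatness, \eqref{inv} and the definition of the $C_i$, the vectors $b+c$ with $c\in C\setminus Z$ lie in a single basic set $\beta$.
We have $b\notin\beta$, because $\X\le\cH(d/e,M^e)$.
Suppose that $b+z\notin\beta$ for some nonzero $z\in C\cap Z$, and single out $i\in S_C$.
The complements $g,h$ of the fibres of $\beta$ through $b$ and $b+z$ lie in $\{0,k\}$, with $0\in g$ and $z_i\in h$.
This makes \eqref{negative} strict, which is impossible.
So $b+c\in\beta$ for all nonzero $c\in C$. Thus $\cT_{M^e}^{d/e}\le\X$, and (2) holds. \qed

\end{document}
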